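# The shortest Raman pulse that creates a vortex in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a Gaussian and a Laguerre-Gaussian Raman beam can turn a trapped condensate into the stationary $m=1$ vortex. The calculation uses the full two-dimensional Gross-Pitaevskii equations, with no two-mode or Thomas-Fermi approximation. Let $\kappa$ be the peak gradient of the Raman coupling, and $D_*$ the largest radial displacement needed to rearrange the ground-state density into that of the vortex. For wide beams and large $\kappa$, the minimum time for complete transfer is $2\sqrt{D_*/\kappa}$. This holds at any strength of repulsion when the two hyperfine states have the same trap and scattering length. No pulse is faster, and phase modulation alone reaches the limit. For an ideal gas in arbitrary harmonic traps we obtain the whole optimal fidelity-time curve. For arbitrary traps and repulsive collisions, the same curve gives the optimal time to within a factor $\sqrt2$.

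---

Raman transfer of orbital angular momentum from light is now an established way to set a condensate in rotation [1]. It was proposed by Bolda and Walls [2] and by Marzlin, Zhang and Wright [3]. Bolda and Walls kept only the ground and vortex modes, and found that a $\pi$ pulse exchanges them in a time inversely proportional to the coupling. Later work used frequency sweeps [4] and stimulated Raman adiabatic passage [5], and followed the interacting dynamics numerically [5,6]. Nearly all the atoms can be moved to the second hyperfine state, although the cloud may be left breathing [5]. Sculpted potentials offer another route to circulating states [7]. To our knowledge, the minimum time for reaching the stationary vortex has not been found, even for an ideal gas.

General results do not settle this question. Theorems on small-time control of Schrödinger equations [8] allow fields of unlimited strength. Speed limits based on the distance that atoms must travel are known [9], as are semiclassical obstructions to fast control [10], but they do not say what two fixed beams can achieve. Here we derive a bound for the beams of Ref. [2] and construct pulses that meet it. The physical point is that a vortex has an empty core. Atoms must be pushed outward and then stopped, and the light exerts only a finite force.

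We use the two-dimensional model of Ref. [2], in which the excited level has been eliminated and light shifts are omitted. Units are such that $\hbar$, the atomic mass and the mean trap frequency $\sqrt{\omega_1\omega_2}$ equal one. The normalized spinor $\Psi=(\psi_1,\psi_2)$ obeys

$$
i\partial_t\Psi=\left[-\tfrac12\nabla^2+V+N+\kappa G\right]\Psi . \tag{1}
$$

The trap and the mean field are diagonal, with $V_{jj}=\omega_j^2r^2/2$ and $N_{jj}=\sum_l g_{jl}|\psi_l|^2$, where $g_{jl}=g_{lj}\ge0$. The Raman coupling is

$$
G=f(r)\,\sigma\!\left(u(t)e^{i\phi}\right),\qquad 
\sigma(u)=\begin{pmatrix}0&u^*\\u&0\end{pmatrix},\qquad f(r)=re^{-r^2/w^2}. \tag{2}
$$

A pulse is any piecewise continuous complex function $u$ on $[0,T]$ with $|u|\le1$. An arbitrary detuning can be absorbed into its phase. We include the usual wide-beam case $w=\infty$. Since $|f'|\le1$ and $f/r\le1$,

$$
\|\mathbf e\cdot\nabla G\|\le1\quad\text{for every unit vector }\mathbf e, \tag{3}
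$$

so $\kappa$ is the largest available force.

The initial state is $(\varphi_0,0)$ and the target is $(0,\varphi_1e^{i\phi})$. Here $\varphi_m(r)$ is the positive normalized minimizer of the Gross-Pitaevskii energy with winding number $m$, in the appropriate hyperfine state. The fidelity is $F=|\langle\varphi_1e^{i\phi},\psi_2(T)\rangle|^2$. Its supremum over pulses, $F_{\rm opt}$, is nondecreasing in $T$, because one can wait before switching on the light.

Define the radial densities and enclosed fractions

$$
n_m=2\pi r\varphi_m^2,\qquad M_m(r)=\int_0^r n_m\,dr',
$$

with $M_m=0$ at negative argument. The best overlap obtainable by moving each atom at most a distance $D$ is

$$
\mathcal F(D)=\sup_R\left[\int_0^\infty\!\sqrt{n_0(x)\,n_1(R(x))\,R'(x)}\;dx\right]^2 . \tag{4}
$$

The supremum is over nondecreasing $R\ge0$ with $|R(x)-x|\le D$. The map $R_*=M_1^{-1}\circ M_0$ reproduces the vortex density exactly. Hence $\mathcal F(D)=1$ for $D\ge D_*$, where

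$$
D_*=\sup_x|R_*(x)-x| \tag{5}
$$

is the $\infty$-Wasserstein distance between $n_0$ and $n_1$.

We take $\kappa\to\infty$ with the traps, the $g_{jl}$, the waist and

$$
D=\kappa T^2/4>0 \tag{6}
$$

held fixed. The results are as follows.

**(I)** For $w=\infty$ and all traps and interactions, $\liminf F_{\rm opt}\ge\mathcal F(D)$. For any $\epsilon>0$, every sufficiently large finite waist gives at least $\mathcal F(D)-\epsilon$. Pulses with $|u|=1$ suffice.

**(II)** For every waist, the ideal gas has $\limsup F_{\rm opt}\le\mathcal F(D)$. With collisions, $\limsup F_{\rm opt}\le\mathcal F(2D)$ always, and the bound $\mathcal F(D)$ holds whenever

$$
\frac{M_0(y-D)}{M_0(D)}\le\frac{M_1(y)}{M_1(2D)}\le\frac{M_0(y+D)}{M_0(3D)}\qquad(0\le y\le2D). \tag{7}
$$

**(III)** Let $\omega_1=\omega_2$ and $g_{11}=g_{22}$, with this common value and $g_{12}$ arbitrary. Then $D_*$ is finite, and for $w=\infty$ we have $F_{\rm opt}\to1$ if and only if

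$$
T\ge T_*=2\sqrt{D_*/\kappa}. \tag{8}
$$

For $D<D_*$ we have $\limsup F_{\rm opt}<1$ at every waist.

One reformulation will be used repeatedly. Suppose a radial distribution function $M$ obeys

$$
M_0(y-D)\le M(y)\le M_0(y+D) \tag{9}
$$

for all $y\ge0$. The map $R(x)=\inf\{y:M(y)\ge M_0(x)\}$ is then allowed in Eq. (4). It carries $n_0\,dx$ to $dM$, and $R'=n_0/M'(R)$ wherever $0<M'(R)<\infty$. Changing variables gives

$$
\int\sqrt{M'n_1}\,dy\le\sqrt{\mathcal F(D)}. \tag{10}
$$

For any $M$ and any radius $y$, the Cauchy-Schwarz inequality also bounds this integral by

$$
\sqrt{M(y)M_1(y)}+\sqrt{[1-M(y)][1-M_1(y)]}, \tag{11}
$$

which is less than one unless $M(y)=M_1(y)$.

We treat the ideal gas first. For equal traps and $w=\infty$, the upper bound needs no limit at all. Write $G=\mathbf r\cdot\mathbf G(t)$, and set $\Xi=e^{iH_0(t-T/2)}\Psi$ with $H_0=(\mathbf p^2+r^2)/2$. Then

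$$
i\partial_t\Xi=\kappa\left[\mathbf r\cos(t-T/2)+\mathbf p\sin(t-T/2)\right]\cdot\mathbf G\;\Xi .
$$

This is an equation of Dirac type, with conserved density $|\Xi|^2$ and current $\kappa\sin(t-T/2)\,\Xi^\dagger\mathbf G\Xi$. By Eq. (3), probability moves at a speed of at most $\kappa|t-T/2|$. The time integral of this speed is $D$, so the radial distribution of $|\Xi(T)|^2$ obeys Eq. (9). The initial and target states are eigenstates of $H_0$, and the transformation changes only their phases. Therefore

$$
F\le\mathcal F(\kappa T^2/4)\qquad\text{for all }\kappa,\ T\text{ and }u. \tag{12}
$$

For other traps and waists, introduce

$$
h=\kappa^{-1/2},\qquad s=t/h\in[0,\tau],\qquad \tau=2\sqrt D,\qquad \mathbf q=-ih\nabla .
$$

Equation (1) becomes $ih\,\partial_s\Psi=(\mathbf q^2/2+G+h^2V)\Psi$. Below, $C$ denotes constants independent of $h$ and of the pulse. Let $a(s,\mathbf r,\mathbf q)$ be a smooth real function of compact support, with Weyl operator ${\rm Op}(a)$. The semiclassical commutator expansion [11] gives

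$$
\frac{d}{ds}\langle{\rm Op}(a)\rangle=\left\langle{\rm Op}\!\left(\partial_sa+\mathbf q\cdot\nabla_{\mathbf r}a-\nabla_{\mathbf q}a\cdot\nabla G\right)\right\rangle+O(h). \tag{13}
$$

Weyl ordering differs by $O(h)$ from antinormal ordering, which preserves positivity of matrix symbols. By Eq. (3), the right side is therefore at least $-\delta-O(h)$ if

$$
\partial_sa+\mathbf q\cdot\nabla_{\mathbf r}a\ge|\nabla_{\mathbf q}a|-\delta . \tag{14}
$$

Take any sequence of pulses with $h\to0$. Along a subsequence, the spin-summed Wigner functions of $\Psi(T)$ converge to a positive measure $W$ of mass at most one [11]. The initial limit is $W_0=\varphi_0^2\,\delta(\mathbf q)$. Call a classical path admissible if $|d^2\mathbf r/ds^2|\le1$, and set $\mathbf q=d\mathbf r/ds$ along it. Let $K$ be a compact set in phase space, and $K'$ the set of endpoints of admissible paths starting in $K$. We claim that

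$$
W(K')\ge W_0(K). \tag{15}
$$

To prove this, choose a Lipschitz function $0\le b_0\le1$ that equals one on $K$ and vanishes outside a small neighborhood of $K$. Let $b(s,\mathbf r,\mathbf q)$ be the largest initial value of $b_0$ among admissible paths through $(\mathbf r,\mathbf q)$ at time $s$. This function is Lipschitz and never decreases along an admissible path. It thus satisfies Eq. (14) almost everywhere with $\delta=0$. Convolution with a narrow kernel gives a smooth $a$ with $\delta$ as small as we wish. Integrate Eq. (13), let $h\to0$, remove the smoothing, and shrink the neighborhood. This gives Eq. (15). The same argument works backward in time, with $W$ and $W_0$ exchanged.

An admissible path that starts and ends at rest moves at most $\tau^2/4=D$. Let $\nu$ be the radial distribution of the part of $W$ on $\mathbf q=0$. For a compact set $Y$ of radii, let $Y^D$ be its closed $D$-neighborhood. The backward form of Eq. (15) gives

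$$
\nu(Y)\le\int_{Y^D}n_0\,dx . \tag{16}
$$

We now use Strassen's theorem [12] in the following form. Given a closed set of allowed moves, suppose the $\nu$-mass of each compact set is at most the $n_0$-mass that can reach it. Then $\nu$ can be obtained from a part of $n_0$ by allowed moves. Leaving the unused atoms in place completes $\nu$ to a probability distribution $dM\ge d\nu$ that obeys Eq. (9).

Only $\nu$ contributes to the fidelity. Indeed, the target is independent of $h$, so it is almost unchanged by a cutoff to $|\mathbf q|\le\epsilon$ and $r\le1/\epsilon$. Move this cutoff onto $\Psi(T)$, and apply the Cauchy-Schwarz inequality with a smooth weight $\gamma(r)$ bounded above and away from zero. Letting $h\to0$ and then $\epsilon\to0$ gives

$$
\limsup F\le\inf_\gamma\int\gamma\,dM\int\frac{n_1}{\gamma}\,dy=\left[\int\sqrt{M'n_1}\,dy\right]^2 . \tag{17}
$$

With Eq. (10), this proves (II) for the ideal gas.

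We next construct pulses that reach the bound. The $\pi$ pulse is split into two composite $\pi/2$ pulses. Between them the atoms are held in the internal state $|+\rangle=(1,1)/\sqrt2$, while phase modulation makes the light act as a radial potential of our choice. Deriving a potential from a prescribed flow is familiar from shortcuts to adiabaticity [13], and composite pulses have been used to make position-dependent rotations [14]. Here the synthesis must use the full force $\kappa$, and it must work on moving atoms.

Fix $\epsilon>0$ and a nearly optimal map in Eq. (4). Smooth it by convolution and mix in a small fraction of the identity map. On any compact interval of positive radii this gives a smooth $R$ with $R>0$, $R'>0$ and $|R-x|<D$. The maps and their derivatives converge almost everywhere as these changes are removed. By Fatou's lemma, we can choose the interval, $R$, and a smooth cutoff $0\le\chi\le1$ supported inside the interval so that

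$$
\int\chi n_0\,dx\ge1-\epsilon,\qquad \int\chi\sqrt{n_0\,n_1(R)R'}\,dx\ge\sqrt{\mathcal F(D)}-\epsilon . \tag{18}
$$

Let $\beta(s)$ rise smoothly from 0 to 1 and be constant near $s=0$ and $s=\tau$. Rounding off uniform acceleration followed by uniform braking makes $\max|\beta''|$ as close as we like to $4/\tau^2=1/D$. The paths

$$
r(s,x)=x+\beta(s)[R(x)-x]
$$

then have $\partial_xr>0$ and $|\partial_s^2r|<1$. For sufficiently large $w$ they also have $|\partial_s^2r|<f'(r)$. Hence there is a smooth function $\Phi(s,\xi)$ such that

$$
\partial_s^2r=-\partial_r\Phi(s,f(r)),\qquad \max|\partial_\xi\Phi|<1 .
$$

We extend $\Phi$ to be odd and compactly supported in $\xi$, keeping this bound. We take $\Phi=0$ near the initial and final times.

Let $S(s,r)$ be the action along these paths. It satisfies $\partial_sS+\frac12(\partial_rS)^2+\Phi=0$, vanishes initially, and is independent of $r$ at the end. For a spinor $\zeta(s,x)$, define the trial wavefunction

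$$
Z[\zeta]=e^{iS/h}\,\chi(x)\sqrt{\frac{n_0(x)}{2\pi r\,\partial_xr}}\;\left(\zeta_1,\;e^{i\phi}\zeta_2\right),\qquad r=r(s,x).
$$

Substitute this into Eq. (1) with $N=0$. The terms of order $h^{-2}$ and $h^{-1}$ cancel provided that, along each path,

$$
ih\,\partial_s\zeta=\left[f(r)\,\sigma(u)-\Phi(s,f(r))\right]\zeta . \tag{19}
$$

Only the trap and the Laplacian of the amplitude remain. Consequently

$$
\left|\frac{d}{dt}\langle Z[\zeta],\Psi\rangle\right|\le C\max_{j\le2}\,\sup_x|\partial_x^j\zeta| . \tag{20}
$$

Divide the pulse into blocks. Each block has $k$ subpulses of constant phase and duration $\ell/\kappa$, where $k$ is even and $k\sim h^{-1/6}$. The number $\ell$ is of order one. We take it small enough that $\ell|\xi|<\pi/4$ on the support of $\Phi$ and $\ell f<\pi/4$ on the paths, and adjust it so that the number of blocks, $\tau/(hk\ell)$, is an integer. On an atom at rest, subpulse $j$ acts as $e^{-i\theta\sigma(u_j)}$ with $\theta=\ell f(r)$.

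The phases are supplied by the composite-pulse theorem of Low, Yoder and Chuang [15], in the form given in Theorems 3 and 5 of Ref. [16]. Let $Q(\theta)=\sum c_je^{ij\theta}$, with real coefficients and even $|j|\le k$, and suppose $|Q|\le1$. Then there are angles $\vartheta_j$ such that, for $0\le\theta\le\pi$,

$$
e^{i\vartheta_0\sigma_z}\prod_{j=1}^k\left(e^{i\theta\sigma_x}e^{i\vartheta_j\sigma_z}\right)={\rm Re}\,Q+i\sigma_x\,{\rm Im}\,Q+i(b_y\sigma_y+b_z\sigma_z),
$$

with real $b_y,b_z$ and $b_y^2+b_z^2=1-|Q|^2$.

Let $\Theta(\theta)$ be smooth, odd and $\pi$-periodic. Suppose all its derivatives are $O(k)$, and $|\Theta'|\le ck$ for a fixed $c<1$. The Fourier coefficients of $e^{-i\Theta}$ are real and vanish for odd $j$. For $|j|>k$, the phase in the Fourier integral has derivative at least $(1-c)|j|$ in modulus. Repeated integration by parts then makes these coefficients smaller than any power of $1/|j|$. Truncating the series and rescaling slightly gives an allowed $Q=e^{-i\Theta}+O(k^{-\infty})$.

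Moving all the $z$ rotations to the left turns the product into $k$ subpulses followed by one $z$ rotation. Evaluation at $\theta=0$ shows that this last rotation is $1+O(k^{-\infty})$. Thus there are phases $u_j$ with

$$
\prod_je^{-i\theta\sigma(u_j)}=e^{-i\Theta(\theta)\sigma_x}+O(k^{-\infty}). \tag{21}
$$

In the first and last blocks the paths are at rest. There we take $\Theta=\pi/4$ over the occupied range of $\theta$ and multiply every $u_j$ by $i$. The resulting rotation $e^{-i\pi\sigma_y/4}$ takes $(1,0)$ to $|+\rangle$, and $|+\rangle$ to $(0,1)$. In any other block, centered at $s_c$, we take the periodic extension of $\Theta(\theta)=k\ell\,\Phi(s_c,\theta/\ell)$.

The motion within a block cannot be ignored. With $z=(s-s_c)/h$, an atom sees

$$
f=\xi+\varepsilon z+O(h^2k^2),\qquad \varepsilon=O(h),
$$

where $\xi$ is the value at the center of the block. The matrix term in Eq. (19) therefore has the propagator

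$$
U(\varepsilon)=e^{-ik\ell\Phi(s_c,\xi)\sigma_x}+\varepsilon U_1+O(h^2k^4),\qquad U_1=O(k^2).
$$

The first-order terms, summed over all blocks, need not be small. We remove them by averaging over equivalent sequences, an idea used in randomized product formulas [17]. The four sequences $u(z)$, $u^*(z)$, $u^*(-z)$ and $u(-z)$ have, to the same accuracy, the propagators

$$
U(\varepsilon),\qquad\sigma_xU(\varepsilon)\sigma_x,\qquad U(-\varepsilon)^{\mathsf T},\qquad\sigma_xU(-\varepsilon)^{\mathsf T}\sigma_x .
$$

This follows from $\sigma(u^*)=\sigma_x\sigma(u)\sigma_x=\sigma(u)^{\mathsf T}$. Their leading terms agree. Their first-order terms sum to zero, since $U_1+\sigma_xU_1\sigma_x$ is a combination of $1$ and $\sigma_x$ and so equals its transpose. By the midpoint rule, the scalar term in Eq. (19) supplies the factor $e^{ik\ell\Phi(s_c,\xi)}+O(h^2k^3)$. On $|+\rangle$, this cancels the leading term.

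For each of the four sequences, solve Eq. (19) backward from $\zeta=|+\rangle$ at the end of the block. The mean of the four initial spinors is $|+\rangle+O(h^2k^4)$, uniformly in $x$. So, at the start of the block, at least one sequence satisfies

$$
{\rm Re}\langle Z[\zeta],\Psi\rangle\ge{\rm Re}\langle Z[|+\rangle],\Psi\rangle-Ch^2k^4 .
$$

We use that sequence. A random choice gives the same bound on average and requires no knowledge of $\Psi$.

Within a block, each $x$ derivative of $\zeta$ costs a factor $O(k)$, so the right side of Eq. (20) is $O(k^2)$. Over the time $T=\tau h$ and the $O(1/hk)$ blocks, the total loss of overlap is

$$
O(hk^2)+O(hk^3)=O(h^{1/2}).
$$

By Eq. (18), the overlap is initially at least $1-\epsilon$. Hence $\Psi(T)$ lies within $\sqrt{2\epsilon}+o(1)$ of $Z[(0,1)]$ in norm. Up to a constant phase, the overlap of this function with the target is the second integral in Eq. (18). Since $\epsilon$ is arbitrary, (I) follows for the ideal gas.

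We now restore the collisions. A short duration does not by itself make them negligible, because a strong pulse can compress the gas. We shall prove that, for every $r_0>0$ and uniformly over all pulses, the density $\rho=|\Psi|^2$ satisfies

$$
\int_0^T\sup_{r\ge r_0}\rho\;dt\le C(r_0)\,h^{1/3}. \tag{22}
$$

Equation (1) keeps $\psi_1$ and $e^{-i\phi}\psi_2$ radial. It follows that

$$
r\rho(r)\le\int_r^\infty|\partial_r\rho|\,r'dr'\le\|\nabla\Psi\|/\pi .
$$

Put $P=\frac12\sum g_{jl}|\psi_j|^2|\psi_l|^2$ and $\mathcal E=\frac12\|\nabla\Psi\|^2+\frac12\|r\Psi\|^2+\int P\,d^2r$. The traps change $\mathcal E$ at a rate of at most $C\mathcal E$. The light changes the kinetic term at a rate of at most $C\kappa\|\nabla\Psi\|$, and the interaction term at a rate of at most $C\kappa\int r\rho^2d^2r\le C\kappa\|\nabla\Psi\|$. Thus $d\mathcal E/dt\le C\mathcal E+C\kappa\sqrt{\mathcal E}$. Together with $d\|r\Psi\|/dt\le\|\nabla\Psi\|$, this gives

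$$
\|\nabla\Psi\|\le C/h,\qquad\|r\Psi\|\le C . \tag{23}
$$

By the standard two-dimensional argument [18], the energy bound also keeps the solution smooth and rapidly decreasing in space.

Next we use a radial version of the bilinear virial method [19]. Let $\mathbf J={\rm Im}\,\Psi^\dagger\nabla\Psi$, let $\mathcal M(r,t)$ be the fraction of atoms inside radius $r$, and put $I=\int\mathcal M\,\mathbf r\cdot\mathbf J\,d^2r$. We have $\partial_t\mathcal M=-2\pi rJ_r$ and

$$
\partial_tJ_j=-\partial_l\,{\rm Re}(\partial_l\Psi^\dagger\partial_j\Psi)+\tfrac14\partial_j\nabla^2\rho-\partial_jP-\Psi^\dagger[\partial_j(V+\kappa G)]\Psi .
$$

Integration by parts yields

$$
\begin{aligned}
\frac{dI}{dt}=\int\Big\{&\frac\pi2r^2(\partial_r\rho)^2+2\pi r^2\left(\rho|\partial_r\Psi|^2-J_r^2\right)+\mathcal M|\nabla\Psi|^2+(2\mathcal M+2\pi r^2\rho)P\\
&-2\pi\rho^2-\mathcal M\,\Psi^\dagger[r\partial_r(V+\kappa G)]\Psi\Big\}\,d^2r .
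\end{aligned}
$$

All four terms in the first line are nonnegative. The second line contributes $O(h^{-2})$, by Eq. (23) and the inequality $\int\rho^2d^2r\le C\|\nabla\Psi\|^2$. Since $|I|\le C/h$, we obtain

$$
\int_0^T\!dt\int r^2(\partial_r\rho)^2\,d^2r\le C/h .
$$

For $r\ge r_0$, integrating $\partial_r\rho^{3/2}$ from infinity gives $\rho^3\le C(r_0)\int r^2(\partial_r\rho)^2d^2r$. Hölder's inequality then bounds the left side of Eq. (22) by $T^{2/3}[C(r_0)/h]^{1/3}$, as required.

The trial functions $Z$ vanish near the axis. By Eq. (22), collisions add only $O(h^{1/3})$ to the time integral of Eq. (20). This proves (I) in general.

Similarly, suppose $a$ vanishes near the axis. Multiply ${\rm Op}(a)$ on both sides by a spatial cutoff that vanishes near the axis and equals one around the support of $a$. This changes the operator by $O(h^\infty)$, and collisions then add $O(h^{1/3})$ to the integral of Eq. (13). So Eq. (15) remains true whenever none of the paths involved touches the axis.

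A path at rest at either end stays within $\tau^2/2=2D$ of that end. Equation (16) therefore still holds for $Y\subset(2D,\infty)$. For any other $Y$, apply Eq. (15) forward to compact sets of initial radii outside $Y^D\cup[0,2D]$. These atoms cannot finish at rest in $Y$, and so

$$
\nu(Y)\le\int_{Y^D\cup[0,2D]}n_0\,dx .
$$

Strassen's theorem now applies with two kinds of allowed move: displacements of at most $D$, and arbitrary moves within $[0,2D]$. The resulting $M$ satisfies Eq. (17), and **it obeys Eq. (9) for all $y\ge2D$**.

This $M$ also obeys Eq. (9) everywhere with $D$ replaced by $2D$, which gives the bound $\mathcal F(2D)$. If Eq. (7) holds, replace $M$ on $[0,2D]$ by $M(2D)M_1/M_1(2D)$. By the Cauchy-Schwarz inequality, this does not lower the integral in Eq. (17). Since $M_0(D)\le M(2D)\le M_0(3D)$, the new distribution obeys Eq. (9) for all $y$. This completes (II).

For (III) we must show that collisions on the axis cannot shorten the complete transfer. Let $x(y)=R_*^{-1}(y)$. We shall prove that $x(y)\le y$, and that the supremum of $y-x(y)$ can be taken over radii where $x(y)\ge y/2$. Set $g=g_{11}=g_{22}$ and $\omega_1=\omega_2=1$, so that

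$$
-\tfrac12\left(\varphi_m''+\varphi_m'/r\right)+\left(\frac{m^2}{2r^2}+\frac{r^2}{2}+g\varphi_m^2\right)\varphi_m=\mu_m\varphi_m . \tag{24}
$$

The standard large-$r$ form $\varphi_m\sim C_mr^{\mu_m-1}e^{-r^2/2}$, which may be differentiated, gives $y^2-x(y)^2=O(\ln y)$. Hence $D_*$ is finite. The rest takes four steps.

First we bound the shapes of the two profiles. Let dots denote derivatives with respect to $v=r^2$, and define

$$
A=-\frac{d}{dv}\ln\varphi_0^2,\qquad B=-\frac{d}{dv}\ln\frac{\varphi_1^2}{v}.
$$

Both are smooth at $v=0$ and tend to one at infinity. Both are also nonnegative. To see this, put $\varpi=\varphi_m/r^m$, for which

$$
(r^{2m+1}\varpi')'=r^{2m+1}\varpi\,(r^2+2g\varphi_m^2-2\mu_m).
$$

On a maximal interval where $\varpi'>0$, the last bracket increases. Then $r^{2m+1}\varpi'$, having risen from zero, can never return to zero, which contradicts decay.

Differentiating Eq. (24), after division by $\varphi_m$, gives

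$$
\frac{2}{v\varphi_0^2}\,\frac{d}{dv}\left(v^2\varphi_0^2\dot A\right)=A^2-1+2g\varphi_0^2A, \tag{25}
$$

$$
2v\ddot B+6\dot B=B^2-1+2vB\dot B+2g\varphi_1^2\,(B-1/v). \tag{26}
$$

On a maximal interval where $\dot A<0$, the right side of Eq. (25) decreases. But $v^2\varphi_0^2\dot A$ would have to be negative inside that interval and zero at both ends, which is then impossible. So $A$ is nondecreasing and $0\le A\le1$.

In particular $\varphi_0^2$ is log-concave in $v$. A log-concave probability density on the half-line has a nondecreasing hazard rate, and its second moment is at most twice its squared mean [20]. Here the hazard rate is

$$
\eta=\frac{\pi\varphi_0^2}{1-M_0},
$$

and $A\le1$ implies $\eta\le1$.

For the vortex we claim

$$
B\ge B_-=\frac{1-(1-v/\sqrt{10})_+^2}{v}. \tag{27}
$$

The function $B_-$ is convex and continuously differentiable, with $-1/10\le\dot B_-<0$, $B_-^2\le4/10$ and $B_-\le1/v$. At a negative minimum of $B-B_-$, including one at $v=0$, the left side of Eq. (26) would be at least $-6/10$. The right side would be at most $B^2-1<-6/10$. This proves Eq. (27).

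Second, we compare $\varphi_1$ with the dilated ground state $\tilde\varphi(r)=c\,\varphi_0(cr)$, for $0<c\le1$. Equation (24) gives

$$
\left[r(\tilde\varphi\varphi_1'-\varphi_1\tilde\varphi')\right]'=2r\tilde\varphi\varphi_1\left[L+g(\varphi_1^2-\tilde\varphi^2)\right],
$$

$$
L=\frac1{2r^2}+\frac{1-c^4}{2}r^2-\mu_1+c^2\mu_0 .
$$

Integrating over a maximal interval where $\varphi_1>\tilde\varphi$ shows that $L<0$ somewhere in it. Likewise, $L>0$ somewhere in each maximal interval where $\varphi_1<\tilde\varphi$. Since $L$ is convex, the successive signs of $\varphi_1-\tilde\varphi$ are at most $(-,+,-)$. For $c=1$, $L$ is decreasing and the signs are $(-,+)$. Now $M_1(y)-M_0(cy)$ vanishes at zero and at infinity. Taking $c=1$ therefore gives $x(y)\le y$. Taking $c=1/2$ shows that the set where $x(y)<y/2$ is an interval $(0,y_0)$.

Third, we show that this interval holds at most half the atoms. Let $p_0=M_1(y_0)$. The two-dimensional virial theorem gives the energy per atom as $E_m=\int r^2n_m\,dr$. Since $R_*(x)\ge\min(2x,y_0)$ and $1/\eta$ is nonincreasing,

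$$
E_1\ge4\int\min(x^2,y_0^2/4)\,n_0\,dx=4\int_0^{p_0}\frac{dM_0}{\eta}\ge4p_0E_0 . \tag{28}
$$

On the other hand, the trial vortex $r\varphi_0e^{i\phi}/\sqrt{E_0}$ and Eq. (24) give

$$
E_1\le E_0+\frac1{E_0}+\frac g2\int\left(1-\frac{v}{E_0}\right)^2\varphi_0^4\,d^2r .
$$

For the normalized weight $\varphi_0^4\,dv$, we have $\langle v\rangle\le E_0$ because $\varphi_0$ decreases, and $\langle v^2\rangle\le2\langle v\rangle^2$ by log-concavity. The last term is thus at most the interaction energy of $\varphi_0$. By the virial theorem and the uncertainty relation, that energy is at most $E_0/2-1/(2E_0)$. Since $E_0\ge1$, we get $E_1\le2E_0$. Equation (28) then gives $p_0\le1/2$.

Fourth, we show that $y-x(y)$ is nondecreasing on $(0,y_0)$. For such $y$, put $x=x(y)$, $p=M_1(y)=M_0(x)$ and $\lambda=-\ln(1-p)\le\ln2$. Then $\lambda=\int_0^{x^2}\eta\,dv\le x^2\eta\le x^2$, with $\eta$ evaluated at radius $x$. Hence

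$$
\frac{2p}{x\,n_0(x)}=\frac{e^\lambda-1}{x^2\eta}\le\frac{e^\lambda-1}{\lambda}\le e^{\lambda/2+\lambda^2/24}\le e^{0.53\lambda}.
$$

For the vortex, Eq. (27) and Jensen's inequality give

$$
\frac{4p}{y\,n_1(y)}=\int_0^1\!d\theta\,\exp\int_{\sqrt\theta\,y^2}^{y^2}\!B\,dv\;\ge\;\exp\int_0^{y^2}\frac{v^2}{y^4}B_-\,dv .
$$

The last exponent is nondecreasing in $y$, because $vB_-$ is nondecreasing. We have $y^2\ge4x^2\ge4\lambda$ and $4\lambda<\sqrt{10}$, so the exponent is at least

$$
\frac{8\lambda}{3\sqrt{10}}-\frac{2\lambda^2}{5}\ge0.56\lambda .
$$

Comparing the two estimates gives $dx/dy=n_1(y)/n_0(x)\le2x/y<1$, as claimed.

It follows that, whenever $D<D_*$, there is a radius $y\ge y_0$ with $y-x(y)>D$. There $x(y)\ge y/2$, so $y>2D$ and Eq. (9) applies even with collisions. Thus

$$
M(y)\ge M_0(y-D)>M_1(y),
$$

and Eqs. (11) and (17) keep the fidelity a fixed distance below one. For $D\ge D_*$, statement (I) gives $F_{\rm opt}\to1$. This proves (III).

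The constant in Eq. (8) depends only on the two stationary densities. For an ideal gas in equal traps, $M_0=1-e^{-r^2}$ and $M_1=1-(1+r^2)e^{-r^2}$. Then $\mathcal F(0)=\pi/4$, and

$$
D_*=\max_y\left[y-\sqrt{y^2-\ln(1+y^2)}\right]\simeq0.465,\qquad T_*\simeq\frac{1.36}{\sqrt\kappa}.
$$

With wide beams, the two-mode $\pi$ pulse lasts $\pi/(2\kappa)$. By the argument leading to Eq. (12), no pulse of that duration can give complete transfer once $\kappa$ exceeds $\pi^2/(16D_*)\simeq1.33$.

As an example, take the trap scale of Ref. [2]: $^{87}$Rb at $2\pi\times400$ Hz, with oscillator length 540 nm. A coupling gradient of $2\pi\times100$ kHz/µm corresponds to $\kappa=135$. The two-mode model then predicts complete transfer of an ideal gas in 4.6 µs, whereas at least $T_*\simeq47$ µs is needed. This is still far below the trap period of 2.5 ms.

The ideal-gas bound (12) holds at every coupling, but statements (I)-(III) are limits at fixed atom number. We have not estimated how large $\kappa$ must be for a given error, and in a dense cloud it may be very large. The convergence is in fidelity, so we make no claim about the energy of the vanishing remainder. For unequal traps the Gaussian tails make $D_*$ infinite, and the curve $\mathcal F(D)$ is the useful quantity.

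In summary, fast Raman creation of a vortex is limited by the radial motion of the atoms, and the shortest time scales as the inverse square root of the coupling. Under the conditions of (III), it equals the time a classical particle needs to travel the distance $D_*$ from rest to rest under the peak optical force. The Gaussian and Laguerre-Gaussian beams of the original proposal, made wide enough, approach this limit when only their relative phase is modulated.

---

[1] M. F. Andersen *et al.*, Phys. Rev. Lett. **97**, 170406 (2006).

[2] E. L. Bolda and D. F. Walls, Phys. Lett. A **246**, 32 (1998); arXiv:cond-mat/9708189.

[3] K.-P. Marzlin, W. Zhang and E. M. Wright, Phys. Rev. Lett. **79**, 4728 (1997).

[4] R. Dum, J. I. Cirac, M. Lewenstein and P. Zoller, Phys. Rev. Lett. **80**, 2972 (1998).

[5] G. Nandi, R. Walser and W. P. Schleich, arXiv:cond-mat/0401298.

[6] K. Mukherjee *et al.*, arXiv:1906.01968; D. Singh *et al.*, arXiv:2605.26094.

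[7] R. Testa and D. Cassettari, arXiv:2601.21144.

[8] K. Beauchard and E. Pozzoli, arXiv:2410.02383; V. Nersesyan, arXiv:2611.29575.

[9] M. R. Lam *et al.*, arXiv:2009.02231; R. Hamazaki, arXiv:2110.09716.

[10] I. Beschastnyi, U. Boscain and M. Sigalotti, arXiv:1911.12994.

[11] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, Providence, 2012), Chaps. 4 and 5.

[12] V. Strassen, Ann. Math. Statist. **36**, 423 (1965), Theorem 11. For $\nu$ of mass less than one, put the missing mass at an extra point that every atom may reach.

[13] S. Masuda and K. Nakamura, Proc. R. Soc. A **466**, 1135 (2010); A. Patra and C. Jarzynski, New J. Phys. **19**, 125009 (2017).

[14] B. Pryor and N. Khaneja, arXiv:0705.2566; S. Singh, B. Royer and S. M. Girvin, arXiv:2504.19992.

[15] G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[16] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, arXiv:1806.01838.

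[17] A. M. Childs, A. Ostrander and Y. Su, Quantum **3**, 182 (2019).

[18] H. Brezis and T. Gallouët, Nonlinear Anal. **4**, 677 (1980).

[19] F. Planchon and L. Vega, Ann. Sci. Éc. Norm. Supér. **42**, 261 (2009).

[20] R. E. Barlow and F. Proschan, *Mathematical Theory of Reliability* (Wiley, New York, 1965), Chap. 2.
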